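\documentclass{article}
\usepackage{amssymb,mathrsfs,amsmath,amsthm,fullpage}

\title{A Short Computation of the Topological Fundamental Group of $\Sigma(X_+)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sus}{\Sigma(X_{+})}
\newcommand{\piz}{\pi_{0}(X)}
\newcommand{\piztop}{\pi_{0}^{top}(X)}
\newcommand{\pitop}{\pi_{1}^{top}(\sus)}
\newcommand{\lpsp}{\Omega(\sus)}
\newcommand{\jx}{M_{T}^{\ast}(X)}
\newcommand{\fotop}{F_{R}^{P_X}(\piztop)}
\newcommand{\J}{\mathscr{J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Brazas showed that, for every space $X$, the fundamental group of $\sus$, topologized as a quotient of the loop space, is the free group on $\piz$, topologized as a quotient of the space of words in $X\sqcup X^{-1}$. We give a short proof by writing down the inverse isomorphism. A loop is sampled at finitely many times. The same times serve for all nearby loops, so the resulting word varies continuously. This one formula determines both the group and its topology, without covering spaces or van Kampen's theorem.
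\end{abstract}

The fundamental group of a based space inherits a quotient topology from the space of loops. This topology records local features of the space that the abstract group forgets, but it is hard to compute, and it need not make multiplication continuous \cite{Br11,Fabel}. A basic computation in the subject is the main theorem of Brazas \cite{Br11}, which concerns the ``wedge of circles'' $\sus$ indexed by an arbitrary space $X$. It says that $\pitop$ is the free group $F(\piz)$, with the quotient topology induced by the map
$$\coprod_{m\geq 0}(X\sqcup X^{-1})^{m}\longrightarrow F(\piz)$$
that replaces each letter by its path component and reduces the word.

The proof in \cite{Br11} has two parts. The group is computed first, with injectivity proved by induction on word length and a planar separation argument in the domain of a null-homotopy. The topology is then found by cutting each loop at its returns to the basepoint. This decomposition is discontinuous. To compensate, the proof builds special neighborhoods of simple loops, modifies all nearby loops, and compares two monoids of path components. The method was sketched earlier for totally path disconnected Hausdorff spaces in \cite{Br09}. Its most economical form known to us is the extension to graphs in \cite[Section 4.2]{Br14}, which still relies on the discontinuous decomposition, the special neighborhoods and the comparison lemma.

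We instead cut all loops near a given one \emph{at the same times}. The word obtained is then continuous in the loop even before it is reduced, so there is nothing to compensate for. Continuity also shows that a homotopy of loops locally gives a path of words, along which the element of $F(\piz)$ cannot change. Hence no separate computation of the group is needed.

The theorem, the space of words, the map $h_X$ below and the easy proof that $h_X$ is continuous are due to Brazas. He also reads off the letter of a single simple loop by evaluating it at a fixed time; see \cite[Section 2.6, Step 3]{Br11} and \cite[Lemma 26]{Br14}. Subdividing a path and passing to common refinements is familiar from proofs of van Kampen's theorem, and collapsing a neighborhood of the basepoint is a standard device. We assume no result from \cite{Br09,Br11,Br14}, nor even the value of $\pi_1(S^1)$.

Section 1 lists the facts from general topology that we use. Section 2 proves the theorem, and the same proof covers the weak suspension. Section 3 recovers the connection with free topological groups.

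\section{Path Components and Loop Spaces}

No separation axioms are assumed, and $I=[0,1]$. For a space $Y$, let $P_Y:Y\to\pi_0(Y)$ send each point to its path component, and let $\pi_0^{top}(Y)$ be $\pi_0(Y)$ with the quotient topology. If $Y$ is based, $\Omega(Y)$ is the space of based loops $I\to Y$. Its topology is generated by the sets $\langle C,O\rangle=\{\alpha\mid\alpha(C)\subseteq O\}$, with $C\subseteq I$ compact and $O\subseteq Y$ open.

Besides the Lebesgue number lemma, we use the following textbook facts; see \cite[Propositions A.14 and A.17]{Hatcher}.
\begin{enumerate}
\item[(F1)] A function $Z\to\Omega(Y)$ is continuous if and only if the associated function $Z\times I\to Y$ is continuous. Consequently, evaluation at a fixed time, reversal and concatenation of loops are continuous.
\item[(F2)] If $q$ is a quotient map, then so is $q\times id_I$.
\end{enumerate}
By (F1), the path components of $\Omega(Y)$ are the based homotopy classes $[\alpha]$. The \textbf{topological fundamental group} is $\pi_1^{top}(Y)=\pi_0^{top}(\Omega(Y))$. A \textbf{topological isomorphism} is a group isomorphism which is also a homeomorphism.

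\section{Computing $\pitop$ from Partitions}

Fix a space $X$.

\subsection{Two open sets in $\sus$}

Let $X_+=X\sqcup\{\ast\}$. The space $\sus$ is obtained from $X_+\times I$ by collapsing $(X\times\{0,1\})\cup(\{\ast\}\times I)$ to the basepoint $x_0$. Write $q(x,t)=x\wedge t$ for the quotient map. We cover $\sus$ by the two sets
$$U=\sus-\left(X\wedge\left[\tfrac13,\tfrac23\right]\right),\qquad V=\sus-\{x_0\}=X\wedge(0,1).$$
Let $\lambda:I\to I$ be $0$ on $[0,\frac13]$, $1$ on $[\frac23,1]$, and linear in between. Define
\begin{align*}
\xi&:V\to X, & \xi(x\wedge t)&=x,\\
\ell&:V\to I, & \ell(x\wedge t)&=\lambda(t),\\
H&:\sus\times I\to\sus, & H(x\wedge t,r)&=x\wedge\big((1-r)t+r\lambda(t)\big).
\end{align*}
The function $H$ is well defined and keeps $x_0$ fixed, because $\lambda$ fixes $0$ and $1$. Note that $\ell$ takes only the values $0$ and $1$ on $U\cap V$.

The next lemma contains everything we use about the topology of $\sus$.

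\begin{lemma}\label{facts}
The sets $U,V$ are open, and the functions $q,\xi,\ell,H$ are continuous.
\end{lemma}
\begin{proof}
The map $q$ is quotient and $q^{-1}(U),q^{-1}(V)$ are open, so $U$ and $V$ are open. Hence $q$ restricts to a bijective quotient map, that is, a homeomorphism, $X\times(0,1)\to V$. This gives the continuity of $\xi$ and $\ell$. Since $H\circ(q\times id_I)$ is continuous, so is $H$ by (F2).
\end{proof}

Thus $c=H(\,\cdot\,,1)$ is homotopic to the identity relative to $x_0$. It satisfies
\begin{equation}\label{collapse}
c(y)=x_0\ \text{ for }y\in U,\qquad c(y)=\xi(y)\wedge\ell(y)\ \text{ for }y\in V.
\end{equation}

\subsection{Words and the homomorphism $h_X$}

Let $X^{-1}$ be a copy of $X$, and let $\jx=\coprod_{m\geq0}(X\sqcup X^{-1})^m$ be the topological monoid of words $x_1^{\epsilon_1}\cdots x_m^{\epsilon_m}$, $\epsilon_j=\pm1$, under juxtaposition. The empty word is $e$, and we put $x^0=e$. There is a surjective monoid homomorphism onto the free group on the set $\piz$:
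$$Q:\jx\to F(\piz),\qquad Q(x_1^{\epsilon_1}\cdots x_m^{\epsilon_m})=P_X(x_1)^{\epsilon_1}\cdots P_X(x_m)^{\epsilon_m}.$$
A path in $\jx$ keeps the length and the exponents fixed and moves each letter along a path in $X$. Therefore \emph{$Q$ is constant on path components}.

Let $\fotop$ be $F(\piz)$ with the quotient topology induced by $Q$. In \cite{Br11} this topology is defined using the induced function $\pi_0^{top}(\jx)\to F(\piz)$. The two definitions agree because $\jx\to\pi_0^{top}(\jx)$ is a quotient map.

For $x\in X$, let $u_x$ be the loop $t\mapsto x\wedge t$ and let $u_x^{-1}$ be its reverse. Define $\J:\jx\to\lpsp$ by sending $e$ to the constant loop and $x_1^{\epsilon_1}\cdots x_m^{\epsilon_m}$ to the concatenation $u_{x_1}^{\epsilon_1}\ast\cdots\ast u_{x_m}^{\epsilon_m}$ over $m$ equal subintervals. By (F1), $\J$ is continuous. In particular $[u_x]$ depends only on $P_X(x)$, so there is a homomorphism
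$$h_X:F(\piz)\to\pi_1(\sus),\qquad h_X(P_X(x))=[u_x].$$
If $P_\Omega:\lpsp\to\pitop$ denotes the quotient map, then
\begin{equation}\label{square}
h_X\circ Q=P_\Omega\circ\J.
\end{equation}

\begin{theorem}[Brazas \cite{Br11}]\label{main}
Let $X$ be any topological space. Then $h_X:\fotop\to\pitop$ is a topological isomorphism, natural in $X$.
\end{theorem}

\subsection{A Proof of Theorem \ref{main}}

Since $Q$ is quotient, \eqref{square} shows that $h_X$ is continuous. It is natural because $\Sigma(f_+)\circ u_x=u_{f(x)}$ for every map $f:X\to Y$. It remains to construct a continuous inverse.

\medskip
\noindent\textit{Step 1: Reading a word from a loop}

\begin{definition}
Let $S=\{0=t_0<\dots<t_n=1\}$ be a partition of $I$, and put $I_i=[t_{i-1},t_i]$. Define the open set
$$N_S=\langle S,U\rangle\cap\bigcap_{i=1}^{n}\big(\langle I_i,U\rangle\cup\langle I_i,V\rangle\big)\subseteq\lpsp.$$
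For $\alpha\in N_S$, let $w_S(\alpha)=w_1(\alpha)\cdots w_n(\alpha)\in\jx$, where
\begin{equation}\label{word}
w_i(\alpha)=
\begin{cases}
e&\text{if }\alpha(I_i)\subseteq U,\\[2pt]
\xi(\alpha(t_i))^{\,\ell(\alpha(t_i))-\ell(\alpha(t_{i-1}))}&\text{if }\alpha(I_i)\subseteq V.
\end{cases}
\end{equation}
\end{definition}

In the second case $\alpha(t_{i-1})$ and $\alpha(t_i)$ lie in $U\cap V$, so the exponent is $-1$, $0$ or $1$. If both cases apply, then $\ell\circ\alpha$ is a continuous function $I_i\to\{0,1\}$. It is therefore constant, and both cases give $e$.

\begin{lemma}\label{local}
The sets $N_S$ cover $\lpsp$, and each $w_S:N_S\to\jx$ is continuous.
\end{lemma}
\begin{proof}
Given $\alpha$, the Lebesgue number lemma provides a partition $S$ such that each $\alpha(I_i)$ lies in $U$ or in $V$. Choose one with as few points as possible. If some $\alpha(t_i)\notin U$, then $0<i<n$ and both intervals adjacent to $t_i$ are mapped into $V$, so $t_i$ could be deleted. Hence $\alpha\in N_S$.

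On the open set $N_S\cap\langle I_i,U\rangle$, the function $w_i$ is constant. On the open set $N_S\cap\langle I_i,V\rangle$, the letter and the exponent in \eqref{word} are continuous in $\alpha$ by (F1), and the exponent, being an integer, is locally constant. Thus each $w_i$ is continuous on $N_S$, and so is their product.
\end{proof}

\noindent\textit{Step 2: Passing to homotopy classes}

\begin{lemma}\label{descend}
There is a continuous function $k:\pitop\to\fotop$ such that $k([\alpha])=Q(w_S(\alpha))$ whenever $\alpha\in N_S$.
\end{lemma}
\begin{proof}
Suppose $\alpha\in N_S$, and insert into an interval $I_i$ a new point $t$ with $\alpha(t)\in U$. Then $\alpha\in N_{S\cup\{t\}}$. If $\alpha(I_i)\subseteq U$, the word does not change. If $\alpha(I_i)\subseteq V$, then $\xi(\alpha(I_i))$ lies in a single path component $C$ of $X$, and
$$C^{\,\ell(\alpha(t_i))-\ell(\alpha(t_{i-1}))}
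=C^{\,\ell(\alpha(t))-\ell(\alpha(t_{i-1}))}\;C^{\,\ell(\alpha(t_i))-\ell(\alpha(t))}$$
in $F(\piz)$. In both cases $Q(w_S(\alpha))$ is unchanged. If $\alpha\in N_S\cap N_{S'}$, then $S\cup S'$ is obtained from each of $S$ and $S'$ by such insertions. The maps $Q\circ w_S$ therefore agree on overlaps. By Lemma \ref{local}, they define a continuous map $K:\lpsp\to\fotop$.

Now let $r\mapsto\alpha_r$ be a path in $\lpsp$. Each point of $I$ has an interval neighborhood on which $\alpha_r$ stays in one $N_S$. On this interval $w_S(\alpha_r)$ stays in one path component of $\jx$, where $Q$ is constant. So $r\mapsto K(\alpha_r)$ is locally constant, hence constant. It follows that $K=k\circ P_\Omega$ for a function $k$, which is continuous because $P_\Omega$ is quotient.
\end{proof}

\noindent\textit{Step 3: The two composites}

\begin{lemma}\label{inverse}
The functions $k$ and $h_X$ are mutually inverse.
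\end{lemma}
\begin{proof}
Let $v=x_1^{\epsilon_1}\cdots x_m^{\epsilon_m}$. Form $S$ by cutting the domain of each factor $u_{x_j}^{\epsilon_j}$ of $\J(v)$ at the relative positions $0,\frac14,\frac34,1$; if $v=e$, take $S=\{0,1\}$. Then $\J(v)\in N_S$. The two outer pieces of each factor lie in $U$, while the middle piece lies in $V$ and contributes $x_j^{\epsilon_j}$. Thus $w_S(\J(v))=v$, and \eqref{square} gives $k(h_X(Q(v)))=Q(v)$. Since $Q$ is onto, $k\circ h_X=id$.

For the other composite, let $\alpha\in N_S$, and let $\alpha_i$ be $\alpha|_{I_i}$ linearly reparametrized by $I$. Since $\alpha(S)\subseteq U$, each $c\circ\alpha_i$ is a loop at $x_0$, and
$$[\alpha]=[c\circ\alpha]=[c\circ\alpha_1]\cdots[c\circ\alpha_n].$$
We claim that $[c\circ\alpha_i]=[\J(w_i(\alpha))]$. If $\alpha_i$ lies in $U$, both loops are constant. If $\alpha_i$ lies in $V$, put $a=\ell(\alpha_i(0))$ and $b=\ell(\alpha_i(1))$, so that $a,b\in\{0,1\}$. Consider the map
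$$G:I^2\to\sus,\qquad G(r,s)=\xi(\alpha_i(r))\wedge s.$$
By \eqref{collapse} and \eqref{word}, the loops $c\circ\alpha_i$ and $\J(w_i(\alpha))$ are the images under $G$ of the paths
$$r\mapsto\big(r,\ \ell(\alpha_i(r))\big)\qquad\text{and}\qquad r\mapsto\big(1,\ (1-r)a+rb\big).$$
The straight-line homotopy between these paths in $I^2$ keeps the initial point in $I\times\{a\}$ and the terminal point in $I\times\{b\}$. Since $G$ sends these edges to $x_0$, composing with $G$ gives a based homotopy and proves the claim. By \eqref{square},
$$[\alpha]=h_X(Q(w_1(\alpha)))\cdots h_X(Q(w_n(\alpha)))=h_X(Q(w_S(\alpha)))=h_X(k([\alpha])).$$
Hence $h_X\circ k=id$.
\end{proof}

The continuous homomorphism $h_X$ thus has the continuous inverse $k$. This proves Theorem \ref{main}.\qed

\subsection{The weak suspension}

The weak suspension $w\sus$ of \cite[Section 2.7]{Br11} has the same points as $\sus$ and a coarser topology. A basis consists of the sets $A\wedge(a,b)$, with $A\subseteq X$ open and $0\leq a<b\leq1$, together with the sets
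$$B_n=\sus-\left(X\wedge\left[\tfrac1n,1-\tfrac1n\right]\right),\qquad n\geq2.$$
The following result is stated there.

\begin{corollary}
For every $X$, the identity $\sus\to w\sus$ induces a topological isomorphism on $\pi_1^{top}$.
\end{corollary}
\begin{proof}
We check Lemma \ref{facts} for $w\sus$. The map $q$ remains continuous, $U=B_3$ is open, and $V$ is open with the topology of $X\times(0,1)$. Hence $\xi$, $\ell$ and $H|_{V\times I}$ are continuous. The sets $B_n$ with $n\geq3$ form a neighborhood base at $x_0$ and satisfy $H(B_n\times I)\subseteq B_n$. So $H$ is also continuous at the points of $\{x_0\}\times I$.

The proof of Theorem \ref{main} now applies unchanged and gives a topological isomorphism $h_X':\fotop\to\pi_1^{top}(w\sus)$. The identity preserves the loops $u_x$, so it induces $h_X'\circ h_X^{-1}$.
\end{proof}

\section{The Connection with Free Topological Groups}

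\subsection{The universal property}

The free (Markov) topological group on a space $Y$ is a topological group $F_M(Y)$ with a continuous map $\sigma:Y\to F_M(Y)$, such that every continuous map $f$ from $Y$ to a topological group equals $\tilde f\circ\sigma$ for a unique continuous homomorphism $\tilde f$. The dichotomy found in \cite{Br11} follows directly from Theorem \ref{main}.

\begin{corollary}
If $\pitop$ is a topological group, then it is topologically isomorphic to $F_M(\piztop)$.
\end{corollary}
\begin{proof}
It suffices to verify the universal property for $\fotop$. The inclusion of generators $\sigma:\piztop\to\fotop$ is continuous because $\sigma\circ P_X=Q|_X$. Let $f:\piztop\to\Gamma$ be a continuous map to a topological group, and let $\tilde f:F(\piz)\to\Gamma$ be the unique homomorphism extending it. The function
$$\tilde f\circ Q:\ x_1^{\epsilon_1}\cdots x_m^{\epsilon_m}\longmapsto f(P_X(x_1))^{\epsilon_1}\cdots f(P_X(x_m))^{\epsilon_m}$$
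is continuous on each summand of $\jx$. Since $Q$ is quotient, $\tilde f$ is continuous.
\end{proof}

\subsection{Conclusions}

The source of the simplification is already visible for $X=\{x\}$, in the example used in \cite{Br11} to exhibit the discontinuity. If the middle of $u_x\ast u_x^{-1}$ is pulled slightly off the basepoint, the word obtained by cutting at returns to $x_0$ jumps from $xx^{-1}$ to $e$. With a fixed partition, the word remains $xx^{-1}$ throughout a neighborhood. Another partition may assign $e$ to the perturbed loop, but the two words are reconciled by the identity $C^{i+j}=C^iC^j$ in Step 2. Letting a loop have several words, each continuous on an open set, is what allows one argument to give both the algebra and the topology.

\begin{thebibliography}{9}

\bibitem{Br09} J. Brazas, \emph{The topological fundamental group and hoop earring spaces}, preprint (2009), arXiv:0910.3685.

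\bibitem{Br11} J. Brazas, \emph{The topological fundamental group and free topological groups}, Topology Appl. 158 (2011), 779--802. Section numbers refer to the preprint arXiv:1006.0119.

\bibitem{Br14} J. Brazas, \emph{Open subgroups of free topological groups}, Fund. Math. 226 (2014), 17--40. Numbering refers to the preprint arXiv:1209.5486.

\bibitem{Fabel} P. Fabel, \emph{Multiplication is discontinuous in the Hawaiian earring group}, arXiv:0909.3086.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\end{thebibliography}
\end{document}
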